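\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\CS}{\mathcal C}
\newcommand{\kk}{\widehat{\mathfrak k}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ww}{\mathfrak w}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\bx}{\mathbin{\square}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setcounter{section}{-1}

\title[Localization of $K$-invariant Ideals]{Localization of $K$-invariant Ideals on Bounded Symmetric Domains: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Upmeier's theorem on the fibres of the localization bundle of a partition ideal over a bounded symmetric domain. A single Jordan identity supplies relations which hold in every $K$-invariant ideal. These relations reduce the fibre at a tripotent to a highest weight module attached to the normal space.
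\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an irreducible hermitian Jordan triple of rank $r$, whose open unit ball is the bounded symmetric domain $D=G/K$. Write $\PP_E$ for its polynomial algebra and $\MM_\zeta$ for the ideal of polynomials vanishing at $\zeta\in E$. The vector spaces
$$\underline I_\zeta:=I/\MM_\zeta I$$
attached to an ideal $I\subset\PP_E$ are the fibres of its ``localization bundle''. In operator theory they appear as joint eigenspaces of the adjoint multiplication operators on a Hilbert module completion of $I$ \cite{CD,DG,BMP}. For a prime ideal and a smooth point of its variety, Duan and Guo \cite{DG} identified the fibre with the dual normal space.

The irreducible $K$-submodules $\PP_E^\lambda$ of $\PP_E$ are labelled by partitions $\lambda=(\lambda_1,\dots,\lambda_r)$, and each of them generates an ideal $J^\lambda$. For matrices these ideals were studied in \cite{CEP}. Upmeier \cite[Theorem 5.2]{U3} determined all their fibres. At a tripotent $c$ of rank $\ell$, with Peirce $0$-space $W$, he showed that
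$$J^\lambda/\MM_cJ^\lambda\approx\PP_W^{(\lambda_{\ell+1},\dots,\lambda_r)},$$
by restricting a polynomial to $c+W$ and keeping the lowest type. The sequel \cite{U4} builds on this theorem. The proof in \cite{U3}, which is the only one we know of, first finds the $K$-types of $J^\lambda$ from a Pieri formula. It then controls the restriction to $c+W$ by passing to rectangular partitions and by induction on $\ell$. Finally the kernel is computed in five steps, which involve a Jordan theoretic Cramer's rule, cofactor polynomials and a compression formula for determinants.

In this note the theorem is proved in the same generality without any of these tools. We observe that the transformation
$$(Q_zx)\bx y^*-(Q_zy)\bx x^*,$$
which depends polynomially on $z$, annihilates $z$. Hence its value at $z=c$, acting as a vector field, sends every $K$-invariant ideal $I$ into $\MM_cI$. The Lie algebra of the structure group is spanned by these values, the operators coming from $W$, and operators having the highest weight vector as an eigenvector. So the fibre is a highest weight module for $W$. The restriction of $J^\lambda$ to $c+W$ need not be studied in advance, since it can be read off at the end. We use only the Peirce calculus, basic properties of Jordan determinants, the Peter--Weyl decomposition of $\PP_E$ and textbook Lie theory. No result of \cite{U3,U4} is assumed.

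Two ideas are taken over from \cite{U3}: to span $\PP_E^\lambda$ by ordered products of vector fields applied to the conical polynomial, and to obtain a cross-section from the orbit of this polynomial under the structure group of $W$. The triangular decomposition behind the first idea goes back to \cite{U1}. Polynomial maps $z\mapsto A(z)$ with $A(z)z=0$ are familiar in invariant theory \cite{PY}, and our use of them resembles the way isotropy algebras of singular foliations are formed \cite{AS}. For matrices, the passage from $E$ to $W$ corresponds to the classical device of inverting a minor; see \cite{BV}, and \cite{BS} for a recent application to invariant ideals.

\section{Bounded symmetric domains and Jordan triples}

We recall some standard facts from \cite{L1,L2}, mostly in the notation of \cite{U3}. The {\bf triple product} $\{xy^*z\}$ of $E$ is linear and symmetric in $x,z$ and conjugate-linear in $y$. Put
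$$(x\bx y^*)z:=\{xy^*z\},\qquad Q_zy:=\tfrac12\{zy^*z\}.$$
For the inner product $\operatorname{tr}(x\bx y^*)$ on $E$, the adjoint of $x\bx y^*$ is $y\bx x^*$. Given subspaces $X,Y\subset E$, let $X\bx Y^*$ be the span of all $x\bx y^*$ with $x\in X$, $y\in Y$. The group $K$ is the identity component of the automorphism group of $E$. Its complexification, the {\bf structure group} $\widehat K$, has the Lie algebra $\kk=E\bx E^*$. The Jordan triple identity reads
\begin{equation}\label{jti}
[A,x\bx y^*]=(Ax)\bx y^*-x\bx(A^*y)^*\qquad(A\in\kk).
\end{equation}
The following consequence is a form of the Jordan pair axiom JP1 of \cite{L1}.

\begin{lemma}\label{kill}
For $x,y,z\in E$ the transformation
$$S_z(x,y):=(Q_zx)\bx y^*-(Q_zy)\bx x^*\in\kk$$
satisfies $S_z(x,y)z=0$.
\end{lemma}

\begin{proof}
Put $a(x,y):=\{(Q_zx)y^*z\}$. Evaluating $[z\bx y^*,z\bx x^*]$ at $z$ and using \eqref{jti} gives
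$$2a(x,y)-2a(y,x)=2a(y,x)-2Q_z\{yz^*x\}.$$
The last term is symmetric in $x,y$. Interchanging $x,y$ and subtracting, we get $a(x,y)=a(y,x)$.
\end{proof}

For the matrix triple $E=\CC^{r\times s}$, where $\{xy^*z\}=xy^*z+zy^*x$, both $a(x,y)$ and $a(y,x)$ equal $zx^*zy^*z+zy^*zx^*z$.

If $e$ is a {\bf tripotent}, that is, $\{ee^*e\}=2e$, then $E$ is the sum of the eigenspaces $E_e^2,E_e^1,E_e^0$ of $e\bx e^*$ for the eigenvalues $2,1,0$. A {\bf frame} $e_1,\dots,e_r$ of orthogonal minimal tripotents gives the {\bf joint Peirce decomposition}
$$E=\bigoplus_{1\le i\le j\le r+1}E_{ij},$$
where $e_m\bx e_m^*$ acts on $E_{ij}=E_{ji}$ as the scalar $\delta_{im}+\delta_{jm}$, for $1\le m\le r$. We write $r+1$ for the index usually called $0$, so that $E_{r+1,r+1}=0$. The Peirce rules state that
$$\{E_{ij}E_{jk}^*E_{kn}\}\subset E_{in},$$
and that all products of joint Peirce spaces which cannot be written in this form vanish. Consequently
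$$\kk=\sum_{i,j}\kk_{ij},\qquad\text{where}\quad\kk_{ij}:=\sum_kE_{ik}\bx E_{kj}^*.$$
For $A\in\kk_{ij}$ we have $A^*\in\kk_{ji}$ and, by \eqref{jti},
\begin{equation}\label{weight}
[e_m\bx e_m^*,A]=(\delta_{im}-\delta_{jm})A\qquad(1\le m\le r).
\end{equation}
Define the {\bf triangular part}
$$\pp:=\sum_{i\ge j}\kk_{ij}.$$
For square matrices and the diagonal frame, $\pp$ consists of the maps $z\mapsto az+zd$ with $a$ lower triangular and $d$ upper triangular.

\section{$K$-invariant ideals}

Each $A\in\kk$ defines a derivation
$$(A^\partial f)(z):=f'(z)Az$$
of $\PP_E$, and $A\mapsto-A^\partial$ is the differential of the action $f\mapsto f\circ h^{-1}$ of $h\in\widehat K$.

For a tripotent $e$, let $P_e$ be the Peirce projection onto $E_e^2$. This space is a Jordan algebra with unit $e$, and we write $\Delta_e$ for its {\bf determinant}. We need two properties of $\Delta_e$, for which see \cite{FK2}. It is semi-invariant under the structure group of $E_e^2$, and on the euclidean real form of $E_e^2$ it is the product of the eigenvalues. Given a frame, put $e_{[m]}:=e_1+\dots+e_m$ and define the {\bf minors} and {\bf conical polynomials}
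$$N_m:=\Delta_{e_{[m]}}\circ P_{e_{[m]}},\qquad N^\lambda:=\prod_{m=1}^rN_m^{\lambda_m-\lambda_{m+1}}.$$
Here $\lambda$ is a {\bf partition}, with integer parts $\lambda_1\ge\dots\ge\lambda_r\ge\lambda_{r+1}:=0$. By \cite{S,U1,FK1} there is a {\bf Peter--Weyl decomposition}
$$\PP_E=\bigoplus_\lambda\PP_E^\lambda$$
into inequivalent irreducible $K$-modules, where $\PP_E^\lambda$ contains $N^\lambda$ for every frame. The elements of $\PP_E^\lambda$ are homogeneous of degree $|\lambda|:=\lambda_1+\dots+\lambda_r$. As $K$ is connected, $\PP_E^\lambda$ is also irreducible under $\kk$.

The next lemma is the well-known highest weight property of $N^\lambda$ \cite{U1}. We prove it in the form needed here.

\begin{lemma}\label{conical}
$A^\partial N^\lambda\in\CC N^\lambda$ for all $A\in\pp$.
\end{lemma}

\begin{proof}
By the product rule it is enough to treat a minor $N_m$. Let $e=e_{[m]}$ and $A\in\kk_{ij}$ with $i\ge j$. If $j\le m<i$, then \eqref{weight} gives $[e\bx e^*,A]=-A$. So $A$ lowers the eigenvalues of $e\bx e^*$, whence $P_eA=0$ and $A^\partial N_m=0$. In all other cases $A$ and $A^*$ commute with $e\bx e^*$, and therefore with $P_e$. By \eqref{jti}, $\exp(tA)$ then restricts to an element of the structure group of $E_e^2$, and semi-invariance of $\Delta_e$ gives $A^\partial N_m\in\CC N_m$.
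\end{proof}

The {\bf partition ideal} $J^\lambda$ is the ideal generated by $\PP_E^\lambda$. It is $K$-invariant. Since $K$ preserves degrees, any $K$-invariant ideal $I$ is stable under $\widehat K$ and under all $A^\partial$. In particular $h\in\widehat K$ induces isomorphisms $\underline I_\zeta\to\underline I_{h\zeta}$. The elements of rank $\ell$ form a single $\widehat K$-orbit, which contains the tripotents of rank $\ell$. Thus the localization bundle is a homogeneous vector bundle over each of these $r+1$ strata, and only the fibres at tripotents have to be found.

The key to these fibres is the following observation.

\begin{proposition}\label{relation}
Let $I$ be a $K$-invariant ideal. Then
$$S_c(x,y)^\partial I\subset\MM_cI\qquad\text{for all }c,x,y\in E.$$
\end{proposition}

\begin{proof}
The map $z\mapsto S_z(x,y)$ is a holomorphic polynomial with values in $\kk$. In terms of a basis $(A_k)$ of $\kk$ we can therefore write
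$$S_z(x,y)=S_c(x,y)+\sum_kg_k(z)A_k,\qquad g_k\in\MM_c.$$
For $f\in I$, Lemma \ref{kill} gives $f'(z)S_z(x,y)z=0$. This means that
$$S_c(x,y)^\partial f=-\sum_kg_k\,A_k^\partial f,$$
and the right hand side lies in $\MM_cI$ because $A_k^\partial f\in I$.
\end{proof}

As an {\bf example}, if $c$ is a tripotent and $y\in E_c^1$, then $Q_cy=0$ and $S_c(c,y)=c\bx y^*$. These are the vector fields treated by Cramer's rule in Step 3 of \cite[Section 5]{U3}.

\section{Normal projections}

From now on $c$ is a tripotent of rank $\ell$, where $0\le\ell\le r$. Choose a frame with $c=e_1+\dots+e_\ell$. The {\bf normal space}
$$W:=E_c^0=\sum_{i,j>\ell}E_{ij}$$
is an irreducible Jordan triple with frame $e_{\ell+1},\dots,e_r$, or is zero if $\ell=r$. A subscript $W$ marks objects formed relative to $W$ and this frame. The {\bf normal projection}
$$\pi_c:\PP_E\to\PP_W,\qquad(\pi_cf)(w):=f(c+w),$$
is a surjective algebra homomorphism. It maps $\MM_c$ onto the maximal ideal $\MM_{W,0}$ at $0\in W$. For a partition $\lambda$ put
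$$\lambda^*:=(\lambda_{\ell+1},\dots,\lambda_r).$$

If $m\le\ell$, then $N_m(c+w)=\Delta_{e_{[m]}}(e_{[m]})=1$. If $m>\ell$ and $u:=e_{[m]}-c$, then $P_{e_{[m]}}(c+w)=c+P_uw$. Moreover $\Delta_{e_{[m]}}(c+x)=\Delta_u(x)$ for $x\in E_u^2$, since on the euclidean real form both sides are the product of the eigenvalues of $x$. So $\pi_cN_m$ is the $(m-\ell)$-th minor of $W$, and
\begin{equation}\label{restrict}
\pi_cN^\lambda=N_W^{\lambda^*}.
\end{equation}

Consider the Lie subalgebra $\ww:=W\bx W^*$ of $\kk$. It is closed under adjoints, hence reductive, and restriction to $W$ maps it onto $\kk_W$. Every $Z\in\ww$ satisfies $Zc=0$ and $ZW\subset W$, so that
\begin{equation}\label{intertwine}
\pi_c(Z^\partial f)=(Z|_W)^\partial(\pi_cf).
\end{equation}
Let $\CS^\lambda\subset\PP_E^\lambda$ be the $\ww$-submodule generated by $N^\lambda$.

\begin{proposition}\label{section}
The normal projection maps $\CS^\lambda$ bijectively onto $\PP_W^{\lambda^*}$.
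\end{proposition}

\begin{proof}
By \eqref{restrict} and \eqref{intertwine}, $\pi_c\CS^\lambda$ is the $\kk_W$-module generated by $N_W^{\lambda^*}$, which is $\PP_W^{\lambda^*}$. The kernel of $\pi_c$ in $\CS^\lambda$ is thus a proper $\ww$-submodule, and it suffices to see that $\CS^\lambda$ is irreducible.

The algebra $\ww$ is the sum of the spaces $E_{ik}\bx E_{kj}^*$ with $i,j,k>\ell$. By \eqref{weight}, the adjoint action of
$$\sum_{m=\ell+1}^r(r+1-m)\,e_m\bx e_m^*\in\ww$$
on such a space is multiplication by $j-i$. The eigenspaces for eigenvalues $\le0$ add up to a parabolic subalgebra of $\ww$, and this subalgebra lies in $\pp$. By Lemma \ref{conical}, $N^\lambda$ is therefore a common eigenvector of a Borel subalgebra of $\ww$. A finite-dimensional module over a complex reductive Lie algebra which is generated by such a vector is irreducible \cite[\S\S6.3, 20.2]{H}.
\end{proof}

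For matrices and $\lambda=(1,\dots,1,0,\dots,0)$ with $\ell+1$ ones, $\CS^\lambda$ is spanned by the minors obtained by adding one row and one column to the upper left $\ell\times\ell$ block. The map $\pi_c$ sends them to the entries of $w$.

\section{The Main Theorem}

For $f\in\PP_E$ let $\pi_c^{\lambda^*}f$ be the component of $\pi_cf$ in the summand $\PP_W^{\lambda^*}$ of the Peter--Weyl decomposition of $\PP_W$. Let $J_W^{\lambda^*}\subset\PP_W$ be the ideal generated by this summand.

\begin{theorem}[Upmeier]\label{main}
Let $\lambda$ be any partition and $c$ any tripotent, with Peirce $0$-space $W$. Then $\pi_cJ^\lambda=J_W^{\lambda^*}$, and the map
$$\pi_c^{\lambda^*}:J^\lambda\to\PP_W^{\lambda^*}$$
is surjective with kernel $\MM_cJ^\lambda$. Hence it induces an isomorphism
$$J^\lambda/\MM_cJ^\lambda\approx\PP_W^{\lambda^*}.$$
\end{theorem}

The first assertion shows that $\lambda^*$ is the lowest type in $\pi_cJ^\lambda$, all other types having larger degree. They also contain $\lambda^*$ as a diagram, because multiplication by a linear form can only add a box to a partition \cite{U2}; this fact is not used below. The inclusion $\pi_cJ^\lambda\subset J_W^{\lambda^*}$ is \cite[Theorem 4.2]{U3}, and equality is mentioned in \cite{U4}.

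In the extreme case $c=0$ the fibre is all of $\PP_E^\lambda$. If $\lambda^*=0$, in particular if $\ell=r$, the fibre is a line and $\pi_c^{\lambda^*}$ is evaluation at $c$. If $\lambda^*=(1,0,\dots,0)$, the fibre is the dual normal space, as in \cite{DG}. None of these cases needs separate treatment.

The {\bf proof of Theorem \ref{main}} has three steps. Let $\sfr\subset\kk$ be the linear span of all $S_c(x,y)$ with $x,y\in E$.

\medskip
{\bf Step 1} decomposes the Lie algebra.

\begin{lemma}\label{decomp}
$\kk=\sfr+\ww+\pp$.
\end{lemma}

\begin{proof}
We have to consider $A\in\kk_{ij}$ with $i<j$, so that $i\le r$. By \eqref{weight}, $A$ raises the eigenvalues of $e_i\bx e_i^*$ by $1$. Since $3$ is not an eigenvalue, $Ae_i=0$. Now \eqref{weight} and \eqref{jti} give
$$A=-[A,e_i\bx e_i^*]=e_i\bx y^*,\qquad\text{where}\quad y:=A^*e_i\in E_{ij}.$$
If $i>\ell$, then $e_i,y\in W$ and $A\in\ww$. If $i\le\ell$, the Peirce rules give $Q_ce_i=e_i$ and $Q_cy\in E_{ij}$. Therefore
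$$A=S_c(e_i,y)+(Q_cy)\bx e_i^*,$$
and the last term lies in $E_{ji}\bx E_{ii}^*\subset\kk_{ji}\subset\pp$.
\end{proof}

{\bf Step 2} shows that $\CS^\lambda$ spans the fibre.

\begin{proposition}\label{span}
$J^\lambda=\CS^\lambda+\MM_cJ^\lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{decomp}, $\kk$ has an ordered basis which lists first elements of $\sfr$, then elements of $\ww$, and last elements of $\pp$. Since $\PP_E^\lambda$ is irreducible, the Poincar\'e--Birkhoff--Witt theorem \cite[\S17.3]{H} shows that it is spanned by polynomials
$$S_1^\partial\cdots S_a^\partial\;Z_1^\partial\cdots Z_b^\partial\;B_1^\partial\cdots B_d^\partial\,N^\lambda\qquad(S_i\in\sfr,\ Z_j\in\ww,\ B_k\in\pp),$$
with $a,b,d\ge0$. The $B_k$ only contribute a scalar, by Lemma \ref{conical}. So such a polynomial lies in $\CS^\lambda$ if $a=0$. If $a>0$, it lies in $S_1^\partial J^\lambda\subset\MM_cJ^\lambda$ by Proposition \ref{relation}. Thus $\PP_E^\lambda\subset\CS^\lambda+\MM_cJ^\lambda$. Finally $J^\lambda=\PP_E^\lambda+\MM_cJ^\lambda$, because $\PP_E=\CC+\MM_c$.
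\end{proof}

{\bf Step 3} applies the normal projection. By Propositions \ref{span} and \ref{section}, the ideal $I:=\pi_cJ^\lambda$ of $\PP_W$ satisfies
$$I=\PP_W^{\lambda^*}+\MM_{W,0}\,I.$$
Hence $J_W^{\lambda^*}\subset I$, and iteration gives $I\subset J_W^{\lambda^*}+\MM_{W,0}^n$ for every $n$. Given $\phi\in I$, take $n>\deg\phi$. Then $\phi$ is the part of degree $<n$ of an element of the homogeneous ideal $J_W^{\lambda^*}$, and so belongs to that ideal. This proves $\pi_cJ^\lambda=J_W^{\lambda^*}$.

It follows that the polynomials in $\pi_c(\MM_cJ^\lambda)=\MM_{W,0}\,J_W^{\lambda^*}$ have only terms of degree $>|\lambda^*|$. So $\pi_c^{\lambda^*}$ vanishes on $\MM_cJ^\lambda$. On $\CS^\lambda$ it agrees with $\pi_c$, which is a bijection onto $\PP_W^{\lambda^*}$ by Proposition \ref{section}. Since $J^\lambda=\CS^\lambda+\MM_cJ^\lambda$, the map $\pi_c^{\lambda^*}:J^\lambda\to\PP_W^{\lambda^*}$ is surjective and its kernel is exactly $\MM_cJ^\lambda$. \qed

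\end{document}
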